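\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\calM}{\mathscr M}
\newcommand{\calH}{\mathscr H}
\newcommand{\calO}{\mathscr O}
\newcommand{\calT}{\mathscr T}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\title{\'Etale quotients of non-archimedean spaces without reduction of germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Motivation}
An algebraic space is the quotient of a scheme by an \'etale equivalence relation, and to analytify it is to form the same quotient analytically. Over $\mathbf C$ this can be done for every locally separated algebraic space locally of finite type. Conrad and Temkin \cite{ct} showed that over a non-archimedean field local separatedness is not enough, but separatedness is. They deduced the positive result from an existence theorem for quotients of Berkovich spaces. The purpose of this paper is to give a simpler proof of both.

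The difficulty is concentrated in one assertion: a separated analytic space with an action of a finite group $G$ is admissibly covered by $G$-stable affinoid domains. This is easy for good spaces, whereas its analogue for schemes fails by Hironaka's example. In \cite[\S5]{ct} it is translated into a problem about graded Zariski--Riemann spaces, by means of Temkin's theory of reduction of germs and his criterion for a germ to be good \cite{temkin1}, \cite{temkin2}. That problem is then solved by developing Galois theory for graded fields, the extension theory of graded valuations, and a compactness theorem for the constructible topology.

Finite group quotients have since been studied for rigid and adic spaces. In \cite[6.26]{chj} a stable affinoid covering is part of the hypotheses. Zavyalov \cite{zav} shows that every separated rigid space has one, by an argument suggested by Temkin that again rests on reduction of germs. He proves that every finite set of adic points lies in an affinoid, and the graded analogue of this is false \cite[\S5.2]{ct}, so that route is confined to strictly analytic spaces. For \'etale quotients of adic spaces see also \cite{warner}. We know of no earlier proof of the theorem on Berkovich spaces that avoids reduction of germs.

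\subsection{Results}
Let $k$ be a field that is complete for a non-archimedean absolute value, possibly trivial. The following two theorems are due to Conrad and Temkin \cite[1.2.1, 1.2.2]{ct}. The terms in them are recalled in \S\ref{prelim} and \S\ref{rigidsec}.

\begin{theorem}\label{rigid}
Suppose $|k^\times|\ne\{1\}$, and let $\mathscr X$ be a separated algebraic space locally of finite type over $k$. Then $\mathscr X$ has a rigid analytification, and it is separated.
\end{theorem}

\begin{theorem}\label{main}
An \'etale equivalence relation $R\rightrightarrows U$ of $k$-analytic spaces for which $\delta:R\to U\times U$ is a closed immersion has a quotient $U/R$. This quotient is separated, it is good if $U$ is good, and it is strictly $k$-analytic if $U$ is strictly $k$-analytic.
\end{theorem}

Our proof uses no result of \cite{ct}, \cite{temkin1} or \cite{temkin2}. It involves no graded algebra, no valuations of higher rank, no Zariski--Riemann spaces and no formal models. The foundational facts that it does use are listed in \S\ref{prelim}.

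\subsection{Strategy of proof}
A count of geometric points shows that $R$ is locally finite \'etale, and ordering the equivalence classes turns it into a free action of a symmetric group. So the task is to find $G$-stable affinoids near a point $u$ fixed by a finite group $G$.

We write these down by a formula. Let $V$ be an affinoid domain containing $u$, with coordinates $x_1,\dots,x_N$, and put $x_0=1$. In the field $\calH(u)$, each coefficient $c$ of
\begin{equation}\label{chow}
\prod_{g\in G}\bigl(g(x_0)T_0+\dots+g(x_N)T_N\bigr)
\end{equation}
is $G$-invariant and is a sum of monomials $m$ in the $g(x_i)$. Consider the locus near $u$ on which a given coefficient is dominant, for the terms of (\ref{chow}) that involve $T_0$. These loci are $G$-stable, and they cover $V$ by the usual proof of Gauss's lemma. On such a locus the ratios $m/c$ form a partition of unity, and each piece $\{|m/c|=1\}$ lies in a translate of $V$, so it is affinoid near $u$. It remains to prove an analytic version of the fact that a scheme $S$ is affine if $S_e$ and $S_{1-e}$ are affine for some function $e$. This is done by one successive approximation.

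\begin{remark}
Several ideas here are borrowed. The plan of localizing, passing to a finite group, and gluing quotients of stable affinoids is that of \cite{ct}. Lemma \ref{finite} is an analogue of the localization of quasi-finite groupoids in \cite{km}. The polynomial (\ref{chow}) is the classical Chow form of an orbit. The language of \S\ref{nearsec}, together with Lemma \ref{cutout}, is an elementary substitute for a small part of Temkin's theory. Theorem \ref{unity} can be deduced from his goodness criterion (\cite[3.1]{temkin1}, \cite[5.1]{temkin2}), whose proof likewise comes down to patching two affinoids in the manner of Cartan. In the strict case Lemma \ref{patch} is close to Bosch's theorem on spaces with affine reduction \cite[3.1]{bosch}.

The new point is that the Chow form reduces everything to coverings given by a partition of unity. For those the patching is short, because all approximations can be made on one fixed overlap with one fixed norm.
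\end{remark}

\subsection{Overview of paper}
In \S\ref{etsec} we deduce Theorems \ref{rigid} and \ref{main} from the case of a free action of a finite group. That case is treated in \S\ref{groupsec}, granting the criterion on partitions of unity. The criterion is proved in \S\ref{patchsec}.

\subsection{Conventions}
Analytic spaces are those of \cite{berihes}. We speak of strictly $k$-analytic spaces (briefly, \emph{strict} spaces) only when $|k^\times|\neq\{1\}$; open subspaces of strict spaces are then strict, as is also used in \cite{ct}. A family of analytic domains is an \emph{admissible covering} if every point has a neighborhood that is a finite union of members containing that point. A \emph{geometric point} is a point with values in an algebraically closed complete extension of $k$. Groups are finite and act on the left. A \emph{$G$-torsor} is a $G$-invariant finite \'etale surjection $P\to X$ such that $G\times P\simeq P\times_XP$.

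The spectral radius is denoted by $\rho$. Elements $x_1,\dots,x_N$ of an affinoid algebra $B$ are \emph{generators with radii} $r_1,\dots,r_N$ if $T_i\mapsto x_i$ defines an admissible epimorphism $k\{r^{-1}T\}\to B$.

\tableofcontents

\section{\'Etale equivalence relations}\label{etsec}

In this section we prove the two main theorems, assuming Theorem \ref{group} on group quotients.

\subsection{Preliminaries and descent}\label{prelim}
We use the following standard facts.

\begin{enumerate}
\item[(F1)] Morphisms glue along admissible coverings, and spaces glue along open subspaces. A morphism is a closed immersion, or is finite \'etale, as soon as it is so over each member of an admissible affinoid covering of the target. In both cases preimages of affinoid domains are affinoid. The map $|Y\times Z|\to|Y|\times|Z|$ is proper. See \cite[1.3.2, 1.3.3, 1.3.7, \S1.4, \S\S3.2--3.3]{berihes}.
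\item[(F2)] \'Etale maps are open, and are finite locally on source and target. A map between spaces \'etale over a common base is an isomorphism if it is bijective on geometric points. See \cite[\S\S3.1--3.4]{berihes}.
\item[(F3)] Let $B$ be an affinoid algebra. Elements $b_i$ with $\rho(b_i)\le r_i$ define a bounded map $k\{r^{-1}T\}\to B$. There is a finite subset of $\calM(B)$, the Shilov boundary, on which every $|b|$ attains its maximum. See \cite[2.1.5, 2.4.5]{berbook}.
\item[(F4)] Let $W$ be an affinoid domain in an affinoid space $V$, and let $u\in W$. If there is an admissible epimorphism $\calO(V)\{r^{-1}T\}\to\calO(W)$ with $|T_i(u)|<r_i$ for all $i$, then $W$ is a neighborhood of $u$ in $V$. See \cite[2.5.1, 2.5.7, 2.5.13(ii)]{berbook}.
\item[(F5)] If $G$ acts on an affinoid algebra $B$, then $B^G$ is affinoid (strictly so if $B$ is) and $B$ is a finite Banach $B^G$-module; see \cite[2.1.14(ii)]{berbook} and \cite[6.3.3/3]{bgr}. If moreover $B\otimes_{B^G}B\to\prod_GB$ is surjective, then $B$ is a Galois extension of $B^G$. In particular $\calM(B)\to\calM(B^G)$ is a $G$-torsor, and $\sum_g g(t)=1$ for some $t\in B$. See \cite[1.3, 1.6]{chr}.
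\end{enumerate}

In a separated space the intersection of two affinoid domains is a closed subspace of their product. So it is affinoid, and it is strictly affinoid if both are.

An \emph{\'etale equivalence relation} is a pair of \'etale maps $p_1,p_2:R\rightrightarrows U$ such that $\delta=(p_1,p_2)$ is a monomorphism defining an equivalence relation on $\mathrm{Hom}(Z,U)$ for each $Z$. For open $N\subseteq U$ we put $R|_N=\delta^{-1}(N\times N)$. A \emph{quotient} is an \'etale surjection $q:U\to X$ with $qp_1=qp_2$ and $R\simeq U\times_XU$. The following special case is proved in \S\ref{groupsec}, independently of the rest of the present section.

\begin{theorem}\label{group}
Let $G$ act on $P$, and suppose that the action map $G\times P\to P\times P$ is a closed immersion. There is a $G$-torsor $\pi:P\to P/G$ with the following properties.
\begin{enumerate}
\item[(i)] Every $G$-invariant morphism with source $P$ factors uniquely through $\pi$.
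\item[(ii)] The image of a $G$-stable affinoid domain $\calM(B)$ is the affinoid domain $\calM(B^G)$, and these images form an admissible covering of $P/G$.
\item[(iii)] If $P$ is good, so is $P/G$. If $P$ is strict, then $P/G$ is admissibly covered by strictly affinoid domains.
\end{enumerate}
\end{theorem}

Let $q:U\to X$ be an \'etale surjection. Call an affinoid domain $D\subseteq X$ \emph{liftable} if there are a torsor $D'\to D$ under some finite group and an $X$-morphism $D'\to U$. Each point of $X$ has an open neighborhood over which some open subspace of $U$ is finite \'etale of constant degree $n\geq1$. The orderings of the fibers form an $S_n$-torsor over this neighborhood, so every affinoid domain inside it is liftable. Thus the liftable domains form an admissible covering of $X$.

\begin{lemma}\label{descent}
If $q:U\to X$ is an \'etale surjection, then any morphism $w:U\to Z$ whose two pullbacks to $U\times_XU$ agree factors uniquely through $q$.
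\end{lemma}

\begin{proof}
Let $D=\calM(A)$ be liftable, with $G$-torsor $D'=\calM(B)$. Then $A=B^G$, so $D=D'/G$. By Theorem \ref{group}(i), two morphisms $X\to Z$ that agree on $U$ agree on every such $D$, and hence are equal. So all \'etale surjections are epimorphisms.

The composite $D'\to U\to Z$ is $G$-invariant, so it descends to $w_D:D\to Z$. We have $w_Dq=w$ on $q^{-1}(D)$, because this holds on the \'etale cover $q^{-1}(D)\times_DD'$. By uniqueness the $w_D$ agree on overlaps, so they glue.
\end{proof}

Hence representable functors are \'etale sheaves, and a quotient $U/R$ is unique and represents the quotient sheaf.

\subsection{Reduction to group quotients}
From now on $R\rightrightarrows U$ is as in Theorem \ref{main}. The hypothesis on $\delta$ is inherited by each $R|_N$.

\begin{lemma}\label{finite}
Each $u\in U$ has an open neighborhood $U'$ such that $p_1:R|_{U'}\to U'$ is finite \'etale of constant degree.
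\end{lemma}

\begin{proof}
We may assume that $U$, and so $R$, is Hausdorff. The map $|R|\to|U|\times|U|$ is proper. Its fiber $\Sigma$ over $(u,u)$ is compact and discrete, hence finite. By (F2) there are an open $R_1\subseteq R$ and a connected open neighborhood $U_1$ of $u$ such that $p_1:R_1\to U_1$ is finite \'etale, of degree $n$ say, with fiber $\Sigma$ over $u$. By properness, $R|_N\subseteq R_1$ for some open $N$ with $u\in N\subseteq U_1$. Put
\[
U'=\{x\in N : p_2(R_1\cap p_1^{-1}(x))\subseteq N\}.
\]
This set contains $u$, and it is open because finite maps are closed. A geometric point of $N$ lies in $U'$ exactly when its equivalence class in $N$ has $n$ elements. This condition depends only on the class, so $R|_{U'}=R_1\cap p_1^{-1}(U')$.
\end{proof}

\begin{lemma}\label{order}
If $p_1$ is finite \'etale of constant degree $n$, then $U/R$ exists. It is good if $U$ is good, and it is admissibly covered by strictly affinoid domains if $U$ is strict.
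\end{lemma}

\begin{proof}
Let $P$ classify $n$-tuples $(u_1,\dots,u_n)$ of mutually equivalent and everywhere distinct points of $U$. It is an open and closed subspace of the $(n-1)$-fold fiber power of $p_1$. The group $G=S_n$ acts on $P$, and $u_1:P\to U$ is a torsor under the stabilizer $H$ of $1$. In particular $P$ is good or strict if $U$ is.

Two geometric points of $P$ with equivalent first entries differ by a unique permutation. By (F2) this gives $G\times P\simeq P\times_UR\times_UP$. So the action map is a base change of $\delta$, and Theorem \ref{group} provides $X=P/G$. By Lemma \ref{descent} we have $U=P/H$, whence a map $q:U\to X$. Over a domain $\calM(B^G)$ as in Theorem \ref{group}(ii) it is given by $B^G\to B^H$, so $q$ is a finite \'etale surjection. The identity $qp_1=qp_2$ holds on the \'etale cover $G\times P$ of $R$, and hence on $R$. Finally, $R\to U\times_XU$ is bijective on geometric points, so it is an isomorphism by (F2).
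\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the two lemmas, $U$ is covered by open sets $U_i$ for which $R|_{U_i}$ has a quotient $q_i:U_i\to X_i$. Put $R_{ij}=\delta^{-1}(U_i\times U_j)$, and let $X_{ij}\subseteq X_i$ be its open image under $q_ip_1$. The \'etale surjections $q_ip_1:R_{ij}\to X_{ij}$ and $q_jp_2:R_{ij}\to X_{ji}$ define the same equivalence relation on $R_{ij}$, so Lemma \ref{descent} identifies $X_{ij}$ with $X_{ji}$. The cocycle condition follows from the transitivity of $R$ and the uniqueness in that lemma. Gluing gives an \'etale surjection $q:U\to X$ with $qp_1=qp_2$. The map $R\to U\times_XU$ is bijective on geometric points, so $X=U/R$. If $U$ is good, then so are the $X_i$, and so is $X$.

For separatedness it suffices by (F1) to show that $D_1\times_XD_2\to D_1\times D_2$ is a closed immersion when $D_1$ and $D_2$ are liftable. Let $D_i'\to D_i$ be the corresponding $G_i$-torsors, and put $G=G_1\times G_2$. The map $D_1'\times_XD_2'\to D_1'\times D_2'$ is a base change of $\delta$. It therefore has the form $\calM(C)\to\calM(B)$ for a $G$-equivariant admissible epimorphism $B\to C$. By Lemma \ref{descent} and Theorem \ref{group}, the map to be studied is $\calM(C^G)\to\calM(B^G)$. Choose $t\in B$ with $\sum_g g(t)=1$. If $b\in B$ lifts $c\in C^G$, then $\sum_g g(tb)\in B^G$ also lifts $c$, and its norm is at most a constant times $\|b\|$. So $B^G\to C^G$ is an admissible epimorphism.

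If $U$ is strict, then the strictly affinoid domains of $X$ form an admissible covering. They are closed under intersection since $X$ is separated, so $X$ is strict.
\end{proof}

\subsection{Analytification of algebraic spaces}\label{rigidsec}
Assume $|k^\times|\ne\{1\}$. A \emph{rigid analytification} of $\mathscr X$ is a quotient of $\mathscr R^{\rm rig}\rightrightarrows\mathscr U^{\rm rig}$ for some \'etale presentation $\mathscr R\rightrightarrows\mathscr U$ of $\mathscr X$ by schemes. Here a quotient is an \'etale surjection $\mathscr U^{\rm rig}\to X_0$ with fiber square $\mathscr R^{\rm rig}$ that has local \'etale quasi-sections. The last condition says that over each member of an admissible covering of $X_0$ the map acquires a section after a quasi-compact \'etale surjective base change. Such an $X_0$ represents the quotient sheaf \cite[4.2.1, 4.2.5]{relamp}.

\begin{proof}[Proof of Theorem \ref{rigid}]
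Take $\mathscr U$ to be a disjoint union of affine schemes. Since $\mathscr R$ is closed in $\mathscr U\times\mathscr U$, the associated $k$-analytic spaces $R\rightrightarrows U$ are separated and strict, and they satisfy the hypothesis of Theorem \ref{main} \cite[\S2.6, 3.3.11]{berihes}. We obtain $q:U\to X$ with $X$ separated and strict. For strictly affinoid domains $V\subseteq U$ and $D\subseteq X$, the domain $V\cap q^{-1}(D)$ is a closed subspace of $V\times D$, so $q$ is a morphism of strict spaces.

Apply the functor $S\mapsto S_0$ from Hausdorff strict spaces to rigid spaces \cite[1.6.1]{berihes}. It sends $\calM(A)$ to $\mathrm{Sp}(A)$, and it respects admissible strictly affinoid coverings, fiber products and analytification of schemes. Hence $X_0$ is separated and $q_0:\mathscr U^{\rm rig}\to X_0$ has fiber square $\mathscr R^{\rm rig}$. The map $q_0$ is \'etale because $q$ is locally finite \'etale. The liftable strictly affinoid domains form an admissible covering of $X$, and their torsors are the required quasi-sections. In particular $q_0$ is surjective.
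\end{proof}

\section{Group quotients}\label{groupsec}

\subsection{Existence via stable affinoids}
Theorem \ref{group} rests on the following statement, in which the action need not be free.

\begin{theorem}\label{stable}
Let $G$ act on a separated $k$-analytic space $U$. The $G$-stable affinoid domains form an admissible covering of $U$. If $U$ is strict, the strictly affinoid ones suffice. If $U$ is good, every point has a $G$-stable affinoid neighborhood.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{group}, granting Theorem \ref{stable}]
Restricting the action map to $\{1\}\times P$ shows that $P$ is separated. Let $V=\calM(B)$ be a $G$-stable affinoid domain. The map $B\widehat\otimes_kB\to\prod_GB$ is surjective by hypothesis, and it factors through $B\widehat\otimes_{B^G}B=B\otimes_{B^G}B$. By (F5), $V\to\overline V:=\calM(B^G)$ is a $G$-torsor. In particular $|\overline V|=|V|/G$.

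Let $V'=\calM(B')$ be a $G$-stable affinoid domain containing $V$. We check that $\overline V\to\overline{V'}$ has the universal property of an affinoid domain. Let $C$ be an affinoid algebra over an extension of $k$, let $\calM(C)\to\overline{V'}$ have image in $|V|/G$, and put $C'=C\otimes_{B'^G}B'$. We have $C'^G=C$, and $B=B^G\otimes_{B'^G}B'$ since a map of $G$-torsors is an isomorphism. So bounded $B'^G$-algebra maps $B^G\to C$ correspond to equivariant bounded $B'$-algebra maps $B\to C'$. As $\calM(C')\to V'$ lands in $V$, there is exactly one bounded $B'$-algebra map $B\to C'$, and it is equivariant by uniqueness.

By Theorem \ref{stable} and separatedness, the sets $|V|/G$ form a net on the Hausdorff space $|P|/G$. We have just shown that the $\overline V$ form an affinoid atlas on it. This defines an analytic space $P/G$, and the maps $V\to\overline V$ glue to a $G$-torsor $\pi$ by (F1). Property (ii) holds by construction. Property (iii) follows from Theorem \ref{stable}, (F5) and the openness of $\pi$.

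For (i), let $w:P\to Z$ be invariant. For each affinoid domain $Z'\subseteq Z$, apply Theorem \ref{stable} to the separated $G$-stable domain $w^{-1}(Z')$. We find that $P$ is admissibly covered by $G$-stable affinoids $V=\calM(B)$, each mapped by $w$ into some such $Z'$. The map $\calO(Z')\to B$ lands in $B^G$, so $w|_V$ factors uniquely through $\overline V$. By uniqueness these factorizations agree on intersections, and they glue.
\end{proof}

\subsection{Inequalities near a point}\label{nearsec}
For the rest of the paper $U$ is separated and $u\in U$ is fixed. We treat the general and the strict case together. In the general case put $\Gamma=\R_{>0}$. In the strict case put $\Gamma=\sqrt{|k^\times|}$, a dense subgroup of $\R_{>0}$, and read ``strictly affinoid'' for ``affinoid''. All radii are taken in $\Gamma$.

A statement holds \emph{near $u$} if it holds on some neighborhood of $u$ in $U$. A \emph{chart} is an affinoid domain $V$ containing $u$, and to \emph{shrink} $V$ is to replace it by an affinoid neighborhood of $u$ in $V$. Finitely many charts cover $U$ near $u$, and they still do so after being shrunk.

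A \emph{representative} of $a\in\calH(u)^\times$ on a chart $V$ is a function $f\in\calO(V)$ with $|f(u)-a|<|a|$. The representative of $0$ is $0$. Fractions of elements of $\calO(V)$ are dense in $\calH(u)$, so representatives exist after shrinking $V$. If $f$ and $f'$ represent $a$ on $V$ and $V'$, then $|f|=|f'|$ on $V\cap V'$ near $u$. So the absolute values of representatives define the germ at $u$ of a continuous function on $U$, which we write as $y\mapsto|a|_y$. Its value at $u$ is $|a|$. For fixed $a$ and $b$ we have, near $u$,
\begin{equation}\label{ultra}
|ab|_y=|a|_y|b|_y,\qquad |a\pm b|_y\le\max(|a|_y,|b|_y).
\end{equation}
Indeed, the product of representatives represents $ab$. The inequality follows from continuity if $|a\pm b|<\max(|a|,|b|)$, and otherwise the sum or difference of representatives represents $a\pm b$. Each argument below involves only finitely many elements of $\calH(u)$, so it can be run on a single neighborhood of $u$.

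Call a subset $S\subseteq U$ \emph{good} if it coincides near $u$ with an affinoid domain, possibly empty. If $S$ is good and $r\in\Gamma$, then $S\cap\{|a|_y\le r\}$ is good, as one sees by choosing a representative of $a$. Applying this to $a$ and $1/a$ shows that $S\cap\{|a|_y=1\}$ is good too (it is empty if $a=0$).

The next lemma is the essential use of separatedness. We denote a function on a chart and its value in $\calH(u)$ by the same letter.

\begin{lemma}\label{cutout}
Let $V$ be a chart, and let $x_1,\dots,x_N$ be generators of $\calO(V)$ with radii $r_1,\dots,r_N$. Near $u$ we have $V=\{y\in U:|x_i|_y\le r_i\text{ for all }i\}$.
\end{lemma}

\begin{proof}
The inequalities hold on $V$ near $u$. For the converse it suffices to work in a chart $V'$ on which the $x_i$ have representatives $x_i'$. Put $V''=\{y\in V':|x'_i(y)|\le r_i\text{ for all }i\}$, which is a chart. Since $V\cap V''\to V\times V''$ is a closed immersion, $T_i\mapsto x_i$ defines an admissible epimorphism
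\[
\calO(V'')\{r^{-1}T\}\to\calO(V\cap V'').
\]
So does $T_i\mapsto x_i-x_i'$, because translation by the $x'_i$ is an automorphism of the source. As $|(x_i-x_i')(u)|<r_i$, (F4) shows that $V''\subseteq V$ near $u$.
\end{proof}

The following criterion is proved in \S\ref{patchsec}.

\begin{theorem}\label{unity}
Let $e_1,\dots,e_n\in\calH(u)$ have sum $1$, and let $S\subseteq U$ be a subset on which $|e_i|_y\le1$ for all $i$, near $u$. If every $S\cap\{|e_i|_y=1\}$ is good, then $S$ is good.
\end{theorem}

\subsection{Construction of stable affinoids}

\begin{proof}[Proof of Theorem \ref{stable}]
Suppose first that $G$ fixes $u$. Then $G$ acts on $\calH(u)$, and $|g(a)|_{gy}=|a|_y$ near $u$. Let $V$ be a chart. We will cover $V$ near $u$ by finitely many good sets that are $G$-stable near $u$.

Choose generators $x_1,\dots,x_N$ of $\calO(V)$ with radii $r_1,\dots,r_N$, and put $x_0=1$ and $r_0=1$. For a map $I:G\to\{0,\dots,N\}$ put
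\[
m_I=\prod_{g\in G}g(x_{I(g)})\in\calH(u),\qquad r_I=\prod_{g\in G}r_{I(g)}.
\]
The \emph{type} of $I$ is the multiset of its values. For a type $\alpha$, let $c_\alpha$ be the sum of the $m_I$ over all $I$ of type $\alpha$, and let $r_\alpha$ be the common value of $r_I$ for these $I$. The $c_\alpha$ are the coefficients of (\ref{chow}). The group $G$ permutes the $m_I$ of each type and so fixes $c_\alpha$. For each type $\alpha$ with $0\in\alpha$ and $c_\alpha\neq0$, define
\[
S_\alpha=\{y:\ |m_J/c_\alpha|_y\le r_J/r_\alpha\ \text{ for all }J:G\to\{0,\dots,N\}\}.
\]
This set is $G$-stable near $u$. We have $\max_i|g(x_i)|_y/r_i\ge1$ for each $g$, so for $y$ near $u$:
\begin{equation}\label{maxim}
I\text{ maximizes }|m_I|_y/r_I\iff\text{for all }g,\ i=I(g)\text{ maximizes }|g(x_i)|_y/r_i.
\end{equation}

\emph{The $S_\alpha$ cover $V$ near $u$.} Given $y\in V$ near $u$, let $I(g)$ be the least $i$ that maximizes $|g(x_i)|_y/r_i$, and let $\alpha$ be the type of $I$. Since $y\in V$ we have $I(1)=0$, so $0\in\alpha$. If $J\ne I$ has type $\alpha$, then $\sum_gJ(g)=\sum_gI(g)$. So $J(g)<I(g)$ for some $g$, and therefore $|m_J|_y<|m_I|_y$. By (\ref{ultra}) we get $|c_\alpha|_y=|m_I|_y>0$. Hence $c_\alpha\ne0$, and $y\in S_\alpha$ by (\ref{maxim}).

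\emph{Each $S_\alpha$ is good.} The elements $e_I=m_I/c_\alpha$, for $I$ of type $\alpha$, have sum $1$ and satisfy $|e_I|_y\le1$ on $S_\alpha$. Fix such an $I$, and choose $g$ with $I(g)=0$. At a point $y$ of $S_\alpha\cap\{|e_I|_y=1\}$ the map $I$ maximizes $|m_I|_y/r_I$. By (\ref{maxim}) we then have $|g(x_i)|_y\le r_i$ for all $i$. So Lemma \ref{cutout}, applied to the chart $gV$, shows that $S_\alpha\cap\{|e_I|_y=1\}$ lies in $gV$ near $u$. It is cut out of $gV$ by finitely many conditions $|a|_y\le r$ with $r\in\Gamma$, so it is good. By Theorem \ref{unity}, $S_\alpha$ is good.

Now let $u$ be arbitrary, with stabilizer $G_u$. Choose an open neighborhood $\Omega$ of $u$ with $g\Omega\cap\Omega=\emptyset$ for $g\notin G_u$. Apply the above to $G_u$ and to finitely many charts covering $U$ near $u$, and discard the sets that are empty near $u$. We get finitely many charts $W$ that cover $U$ near $u$ and are $G_u$-stable near $u$. If $U$ is good, take instead a single affinoid neighborhood $W$ of $u$. Shrink each $W$ so that it lies in $\Omega$, and replace it by $\bigcap_{g\in G_u}gW$. It is then a $G_u$-stable chart, unchanged near $u$. The disjoint unions $\coprod_{g\in G/G_u}gW$ are $G$-stable affinoid domains containing $u$, and their union is a neighborhood of $u$.
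\end{proof}

\section{Patching affinoid domains}\label{patchsec}

It remains to prove Theorem \ref{unity}. We first patch two affinoids under hypotheses that hold everywhere on them, and then arrange these hypotheses by shrinking.

\subsection{A union of two affinoids}

\begin{lemma}\label{patch}
Let $Y=\calM(B)$ and $Z=\calM(C)$ be affinoid domains in $U$, and put $W=Y\cap Z=\calM(A)$. Suppose that $f\in B$ and $h\in C$ satisfy
\begin{equation}\label{hyp}
\begin{gathered}
|1-f|=1\text{ on }Y,\qquad |h|=1\text{ on }Z,\qquad |f-h|<1\text{ on }W,\\
W=\{y\in Y:|f(y)|=1\}=\{z\in Z:|1-h(z)|=1\}.
\end{gathered}
\end{equation}
Then the analytic domain $Y\cup Z$ is affinoid.
\end{lemma}

\begin{proof}
We embed $Y$ and $Z$ in two domains covering a polydisc, by maps that nearly agree on $W$, and then correct the maps so that they agree. We may assume that $W$ is not empty.

\emph{Step 1: a norm on $A$.} Choose generators of $B$ and of $C$. Let $a_1,\dots,a_N\in A$ be the restrictions of all of them, with radii $r_1,\dots,r_N$. Put $a_0=f-h$, and choose $r_0\in\Gamma$ with $\rho(a_0)\le r_0<1$. Let $D$ be the polydisc with coordinates $E,T_0,\dots,T_N$ and radii $1,r_0,\dots,r_N$. It is the union of
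\[
D_Y=\{|1-E|=1\}\quad\text{and}\quad D_Z=\{|E|=1\}.
\]
Let $\calT_Y$, $\calT_Z$ and $\calT_W$ be the algebras of $D_Y$, $D_Z$ and $D_Y\cap D_Z$, with their Gauss norms. By partial fractions, the elements $E^jT^\nu$ $(j\in\Z)$ and $(1-E)^{-j}T^\nu$ $(j\ge1)$, each of norm $r^\nu$, form an orthogonal basis of $\calT_W$. Those of the first kind form a basis of $\calT_Z$. Omitting the negative powers of $E$ from the full list leaves a basis of $\calT_Y$.

By (\ref{hyp}) we have $A=B\{f^{-1}\}=C\{(1-h)^{-1}\}$. So $E\mapsto f$, $T_i\mapsto a_i$ defines an admissible epimorphism $\calT_W\to A$, and we give $A$ the residue norm. Then $\|a_i\|\le r_i$, and in particular $\|f-h\|<1$. The elements $f^{\pm1}$ and $(1-f)^{\pm1}$ have norm at most $1$, and hence so do $h^{\pm1}$ and $(1-h)^{\pm1}$. Below, $\|\cdot\|$ applied to an expression in elements of $B$ or $C$ refers to its image in $A$.

\emph{Step 2: two embeddings that nearly agree.} For each $i$ there are $b_i\in B$ and $m_i\ge0$ with
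\[
\|b_i-f^{m_i}a_i\|<r_i\qquad\text{and}\qquad |b_i|\le r_i\text{ on }Y.
\]
Indeed, the first condition can be met since $B[1/f]$ is dense in $A$, and it implies $|b_i|\le r_i$ on $W$. It persists when $(b_i,m_i)$ is replaced by $(f^lb_i,m_i+l)$. The second condition then holds for large $l$, because $|f|<1$ at each of the finitely many Shilov points of $Y$ outside $W$. In the same way there are $c_i\in C$ and $n_i\geq0$ with
\[
\|c_i-(1-h)^{n_i}a_i\|<r_i\qquad\text{and}\qquad |c_i|\le r_i\text{ on }Z.
\]
If $a_i$ comes from a generator of $B$, we take $b_i$ to be that generator and $m_i=0$. If it comes from a generator of $C$, we take $c_i$ to be that generator and $n_i=0$. Define bounded homomorphisms
\begin{align*}
\phi&:\calT_Y\to B, & E&\mapsto f, & T_i&\mapsto(1-f)^{n_i}b_i,\\
\psi&:\calT_Z\to C, & E&\mapsto h, & T_i&\mapsto h^{m_i}c_i,\\
\chi&:\calT_W\to A, & E&\mapsto f, & T_i&\mapsto f^{m_i}(1-f)^{n_i}a_i.
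\end{align*}
Multiplying the $T_i$ by powers of $1-E$ is an isometric automorphism of $\calT_Y$ and of $\calT_W$. Multiplying them by powers of $E$ is one of $\calT_Z$ and of $\calT_W$. Hence $\phi$ and $\psi$ are admissible epimorphisms, and the norm on $A$ is also the residue norm for $\chi$.

By Step 1 and the choice of $b_i$ and $c_i$, both $\phi(T_i)$ and $\psi(T_i)$ are at distance less than $r_i$ from $\chi(T_i)$. Also $\phi(E)=\chi(E)$ in $A$, and $\psi(E^{\pm1})$ is at distance less than $1$ from $\chi(E^{\pm1})$. Taking products and using the orthogonal bases, we find $\theta\in(0,1)$ such that
\begin{equation}\label{close}
\|\phi(p)-\chi(p)\|\le\theta\|p\|\quad(p\in\calT_Y),\qquad
\|\psi(q)-\chi(q)\|\le\theta\|q\|\quad(q\in\calT_Z).
\end{equation}

\emph{Step 3: splitting.} We claim that any $a\in A$ with $\|a\|<s$ equals $\phi(p)-\psi(q)$ for some $p\in\calT_Y$ and $q\in\calT_Z$ of norm less than $s$. Lift $a$ along $\chi$ to an element of norm less than $s$. Using the orthogonal basis, write this lift as $p_0-q_0$ with $p_0\in\calT_Y$ and $q_0\in\calT_Z$ of norm less than $s$. By (\ref{close}), the error $a-(\phi(p_0)-\psi(q_0))$ has norm less than $\theta s$. Repeating with the error gives $p_l$ and $q_l$ of norm less than $\theta^ls$ for all $l\ge0$. Take $p=\sum p_l$ and $q=\sum q_l$.

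\emph{Step 4: correction.} Let $t$ be one of the coordinates $E,T_0,\dots,T_N$. By (\ref{close}) we have $\|\phi(t)-\psi(t)\|<\|t\|$. So Step 3 gives $p_t\in\calT_Y$ and $q_t\in\calT_Z$, of norm less than $\|t\|$, with
\[
\phi(t-p_t)=\psi(t-q_t)\quad\text{on }W.
\]
These pairs of functions define a morphism $\iota:Y\cup Z\to D$. The substitution $t\mapsto t-p_t$ is an endomorphism of $\calT_Y$ at distance less than $1$ from the identity in the operator norm, so it is an isometric automorphism. Thus $\iota$ restricts to a closed immersion $Y\to D_Y$, and likewise to a closed immersion $Z\to D_Z$. We have $|\iota^*E-f|<1$ on $Y$ and $|\iota^*E-h|<1$ on $Z$, so (\ref{hyp}) gives $\iota^{-1}(D_Y)=Y$ and $\iota^{-1}(D_Z)=Z$. By (F1), $\iota$ is a closed immersion. Hence $Y\cup Z$ is affinoid.
\end{proof}

\subsection{Partitions of unity}

\begin{proof}[Proof of Theorem \ref{unity}]
The case $n=1$ is trivial. Let $n=2$ and write $e=e_1$. Choose affinoid domains $Y$ and $Z$ that agree near $u$ with $S\cap\{|1-e|_y=1\}$ and $S\cap\{|e|_y=1\}$ respectively. By (\ref{ultra}) we have $S=Y\cup Z$ near $u$. If $u\notin Y$ or $u\notin Z$, we are done. Otherwise $|e|=|1-e|=1$. After shrinking, $e$ has representatives $f$ on $Y$ and $h$ on $Z$, and then $1-f$ and $1-h$ represent $1-e$. So the conditions (\ref{hyp}) hold within some open neighborhood $\Omega$ of $u$. By Lemma \ref{patch}, it suffices to shrink $Y$ and $Z$ so that they hold everywhere.

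Choose Laurent domains $Y'$ in $Y$ and $Z'$ in $Z$ that lie in $\Omega$, each defined by finitely many inequalities $|c|\le s$ or $|c|\ge s$, with $s\in\Gamma$, that hold strictly at $u$. The domain $Y'_f=\{y\in Y':|f(y)|=1\}$ lies in $Z$ and contains $W'=Y'\cap Z'$. So $W'$ is cut out of $Y'_f$ by the inequalities that define $Z'$. For each of these, the density of $\calO(Y')[1/f]$ in $\calO(Y'_f)$ gives $b\in\calO(Y')$ and $m\ge0$ with $|c-b/f^m|<s$ on $Y'_f$. Replacing $c$ by $b$ gives an inequality that makes sense on $Y'$, is equivalent to the old one on $Y'_f$, and still holds strictly at $u$. These new inequalities define an affinoid neighborhood $Y''$ of $u$ in $Y'$ with
\[
\{y\in Y'':|f(y)|=1\}=W'.
\]
In the same way we shrink $Z'$ to $Z''$ with $\{z\in Z'':|1-h(z)|=1\}=W'$. Then $W'\subseteq Y''\cap Z''\subseteq Y'\cap Z'=W'$, so $Y''$ and $Z''$ satisfy (\ref{hyp}).

For $n>2$ we use induction, and we may assume $e_n\ne1$. Put $S'=S\cap\{|1-e_n|_y=1\}$. The elements $e_i'=e_i/(1-e_n)$ for $i<n$ have sum $1$ and satisfy $|e_i'|_y\le1$ on $S'$. Each set
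\[
S'\cap\{|e_i'|_y=1\}=\bigl(S\cap\{|e_i|_y=1\}\bigr)\cap\{|1-e_n|_y=1\}
\]
is good, so $S'$ is good by induction. The case $n=2$, applied to $e_n$ and $1-e_n$, now shows that $S$ is good.
\end{proof}

This completes the proofs of Theorems \ref{stable} and \ref{group}, and hence those of Theorems \ref{main} and \ref{rigid}.

\end{document}
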